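\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\nn{\nonumber}
\def\Re{\mathop{\rm Re}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cD{{\cal D}}
\def\mh{\hat m}
\def\mn{m_{\tilde\nu}}
\def\me{m_{\tilde e}}

\begin{document}

\title{Absolute Stability of the Electroweak Vacuum in the MSSM\\
with Bilinear R--parity Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tree--level scalar potential of the minimal supersymmetric
standard model (MSSM) and of its extension by bilinear R--parity
breaking terms $\epsilon_i$ (RMSSM). We keep all 49 complex scalars,
with arbitrary flavour structure and phases. In an explicit region of
parameter space we prove that one combination $\Gamma$ of soft terms
controls the vacuum: the electroweak minimum is global if
$\Gamma\geq0$, and the potential is unbounded from below if
$\Gamma<-2|\epsilon|^2$. For the MSSM this makes Komatsu's condition
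necessary and sufficient in that region. For arbitrary trilinear terms
we bound the RMSSM potential pointwise between two MSSM potentials. This
proves that the two models are equally safe up to a calculable margin,
which is of first order in $\epsilon$. Finally, we show that every
neutral local minimum of the Higgs and slepton doublet potential is
global, and we give the exact condition for charge breaking in that
sector.
\end{abstract}

\maketitle

\section{Introduction}

With three generations the MSSM has 49 complex scalar fields, most of
them charged or coloured. To establish that the electroweak vacuum is
the ground state one must exclude deeper points in this whole space.
Analytic work has proceeded by selecting dangerous directions, which
give the familiar charge and colour breaking (CCB) and
unbounded--from--below (UFB) constraints~\cite{Frere,Claudson,Komatsu}.
The most complete classification is due to Casas, Lleyda and
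Mu\~noz~\cite{Casas}. They present their constraints as necessary and
sufficient, within an analysis that takes the couplings flavour
diagonal, sets the charged Higgs fields to zero, and uses the Yukawa
hierarchy to retain one trilinear term at a time. Later studies minimize
the potential more accurately, analytically or numerically, in selected
subsets of the fields~\cite{LeMouel,Camargo,Hollik,HWW}.

Less is known when R--parity is broken. Trilinear couplings can lift
dangerous flat directions~\cite{Abel}. The bilinear model, which can
account for neutrino masses~\cite{Hirsch00}, was examined by Hirsch,
Hugonie, Rom\~ao and Valle~\cite{HHRV}, who concluded that it is as safe
as the MSSM. Their analysis concerns mainly the two Higgs doublets and
one slepton doublet. It rests on an expansion in $\epsilon$, which
follows one stationary point, and on a numerical scan. The neutral
sector with three generations was treated in
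Refs.~\cite{Grossman,Dedes}. In Ref.~\cite{Dedes} the deepest neutral
solution and the boundedness of the neutral potential are determined by
separate, partly numerical, procedures.

Our aim is to obtain inequalities that hold at every point of field
space. There are three results.

First, for the doublet potential of Ref.~\cite{HHRV}, extended to three
generations, global stability is equivalent to the absence of tachyons.
This replaces the scan by an exact criterion. Second, and most
important, we give a sufficient condition for stability of the complete
potential. It needs no expansion in $\epsilon$, and in its domain of
validity it differs from a necessary condition by at most
$2|\epsilon|^2$. To our knowledge it is new even for the MSSM. Third, we
prove a quantitative form of the main conclusion of Ref.~\cite{HHRV} for
the complete potential, whatever the size of the trilinear terms.

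Section II fixes the notation and recalls the MSSM bounds. Section III
contains the derivations, each followed by a statement of what has been
proved. We summarize in Section IV.

\section{Notation and known MSSM bounds}

With $A\cdot B=A^1B^2-A^2B^1$, the superpotential is
$W=W_U+W_D+W_E-\mu H_d\cdot H_u$, where
\begin{equation}
W_U=h_U^{ij}(Q_i\cdot H_u)U_j,\quad
W_D=h_D^{ij}(H_d\cdot Q_i)D_j,\quad
W_E=h_E^{ij}(H_d\cdot L_i)E_j .
\end{equation}
The soft potential is
\begin{equation}
V_{SB}=m_{H_u}^2|H_u|^2+m_{H_d}^2|H_d|^2+L^\dagger m_L^2L
+\sum_ff^\dagger m_f^2f-2\Re(B\mu\,H_d\cdot H_u)+V_T .
\end{equation}
Sums over $f$ always run over $Q,U,D,E$. The term $V_T$ is obtained from
$2\Re(W_U+W_D+W_E)$ by replacing $h_{U,D,E}$ with arbitrary complex
matrices $t_{U,D,E}$.

We write $Q=(Q^u,Q^d)$. Bars $|\cdot|$ denote the Euclidean norm over
all free indices, $\|\cdot\|$ is the operator norm, and $y_f=\|h_f\|$.
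We assume $\mu\neq0$, $y_D\neq0$ and $g>g'>0$, and set $G=g^2+g'^2$. The
symbol $F$ is reserved for the Yukawa part of the F--terms,
\begin{equation}
F_\phi=\partial(W_U+W_D+W_E)/\partial\phi .
\end{equation}

As in Ref.~\cite{HHRV}, we use the tree--level potential at a fixed
renormalization scale. We call a vacuum {\it stable} if no field
configuration has lower energy.

\subsection{UFB directions}

The direction that matters most here is UFB--3. Along it $H_d$ vanishes,
its F--term is cancelled by down squarks or charged sleptons, and a
sneutrino cancels the D--term of $H_u$. The potential is unbounded from
below unless~\cite{Komatsu,Casas}
\begin{equation}\label{komatsu}
m_{H_u}^2+m_{L_i}^2\geq0
\end{equation}
for every eigenvalue $m_{L_i}^2$ of $m_L^2$.

\subsection{CCB minima}

Equal vev's for $Q^u$, $U$ and $H_u^0$, with $t_U=A_uh_U$, lead to the
traditional bound~\cite{Frere}
\begin{equation}
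|A_u|^2\leq3\,(m_Q^2+m_U^2+m_{H_u}^2+|\mu|^2).
\end{equation}
Lower bounds on the potential can instead be found by completing the
square of an F--term, a device familiar from the bound $|A|\leq3m$ for
universal soft terms~\cite{Frere,Claudson}. We use it in the form
\begin{equation}\label{square}
|F_f|^2+2\Re\,[(af)F_f]\geq-\|a\|^2|f|^2 ,
\end{equation}
where $a$ is any flavour matrix and all indices in $(af)F_f$ are
contracted.

\section{Global stability in the RMSSM}

The RMSSM adds $\epsilon_iL_i\cdot H_u$ to $W$ and
$2\Re(B_i\epsilon_iL_i\cdot H_u)$ to $V_{SB}$. For $\alpha=0,\dots,3$
define
\begin{equation}
\cL_\alpha=(H_d,L_i),\qquad\mu_\alpha=(\mu,-\epsilon_i),\qquad
b_\alpha=(B\mu,-B_i\epsilon_i).
\end{equation}
Let $\Phi=i\sigma_2H_u^*$, so that
$\cL_\alpha\cdot H_u=\Phi^\dagger\cL_\alpha$, and let
$F_\Phi=h_U^{ij}Q_iU_j$. We collect the five doublets in
$\Psi=(\Phi,\cL_\alpha)$, with upper components $\Psi^0$ and lower
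components $\Psi^-$, and put $\eta={\rm diag}(-1,1,1,1,1)$. The complete
potential is
\begin{equation}
V=\Psi^\dagger M\Psi+\sum_ff^\dagger m_f^2f+|F|^2+V_3
+\frac{g'^2}{8}d_Y^2+\frac{g^2}{8}|\vec d\,|^2+V_c ,
\end{equation}
where $V_c\geq0$ is the colour D--term and
\begin{align}
\Psi^\dagger M\Psi&=(m_{H_u}^2+|\mu|^2+|\epsilon|^2)|\Phi|^2
+m_{H_d}^2|H_d|^2+L^\dagger m_L^2L\nn\\
&\quad+|\mu_\alpha\cL_\alpha|^2-2\Re(b_\alpha\Phi^\dagger\cL_\alpha),\\
V_3&=V_T-2\Re\left[\mu_\alpha^*\left(\Phi^aF_{\cL_\alpha^a}
+\cL_\alpha^\dagger F_\Phi\right)\right],\label{V3}\\
d_Y&=\Psi^\dagger\eta\Psi-2\sum_fY_f|f|^2,\qquad
\vec d=\Psi^\dagger\eta\,\vec\sigma\,\Psi+Q^\dagger\vec\sigma\,Q .
\end{align}
The hypercharges are $Y_{Q,U,D,E}=\frac16,-\frac23,\frac13,1$.

Consider a neutral point $\Psi^0={\bf v}=(v_u,v_\alpha)$, with $v_u>0$
and all other fields zero. Define
\begin{equation}
\Delta=v_u^2-\sum_\alpha|v_\alpha|^2,\qquad
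\gamma=\frac{g^2\Delta}{2},\qquad V_0=-\frac{G\Delta^2}{8}.
\end{equation}
At this point $d_Y=d_3=-\Delta$, so we introduce
\begin{equation}
\cD=\frac{g'^2}{8}(d_Y+\Delta)^2
+\frac{g^2}{8}\left[d_1^2+d_2^2+(d_3+\Delta)^2\right]+V_c\geq0 .
\end{equation}
The D--terms of $V$ equal $\cD-\frac\Delta4(g'^2d_Y+g^2d_3)+V_0$, and
$d_3=\Psi^\dagger\eta\Psi+|Q|^2-2\Psi^{-\dagger}\eta\Psi^--2|Q^d|^2$.
This gives the identity
\begin{equation}\label{master}
V-V_0=\Psi^\dagger\cN\Psi
+\gamma\left(\Psi^{-\dagger}\eta\Psi^-+|Q^d|^2\right)
+\sum_ff^\dagger\mh_f^2f+\cD+|F|^2+V_3 ,
\end{equation}
with
\begin{equation}
\cN=M-\frac{G\Delta}{4}\,\eta,\qquad
\mh_f^2=m_f^2+\frac{g'^2\Delta}{2}Y_f-\frac{g^2\Delta}{4}\delta_{fQ}.
\end{equation}
Equivalently, $\cN$ is $M$ with the soft masses replaced by
$\mh_{H_u}^2=m_{H_u}^2+G\Delta/4$ and
$\mh_{H_d,L}^2=m_{H_d,L}^2-G\Delta/4$.

Every term of Eq.~(\ref{master}) after the first vanishes at the neutral
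point together with its gradient. The minimization equations are
therefore $\cN{\bf v}=0$, and the vacuum energy is $V_0$. We assume them
from now on. Subtracting a multiple of ${\bf v}$ from $\Psi$ we get
\begin{equation}\label{chi}
\Psi^\dagger\cN\Psi=\chi^\dagger N\chi,\qquad
\chi_\alpha=\cL_\alpha-\frac{v_\alpha}{v_u}\Phi,\qquad
N_{\alpha\beta}={\rm diag}(\mh_{H_d}^2,\mh_L^2)_{\alpha\beta}
+\mu_\alpha^*\mu_\beta .
\end{equation}

\subsection{Charged vev's in the doublet sector}

The potential $V_H$ studied in Ref.~\cite{HHRV} is obtained by setting
$Q=U=D=E=0$ and omitting $|F_E|^2$. From Eq.~(\ref{master}),
\begin{equation}\label{VH}
V_H-V_0=\Psi^{0\dagger}\cN\Psi^0
+\Psi^{-\dagger}(\cN+\gamma\eta)\Psi^-+\cD .
\end{equation}

Suppose that ${\bf v}$ is a local minimum. Take $\Psi^0={\bf v}+s\xi$
and choose the phase of $\xi$ so that $\Re({\bf v}^\dagger\eta\xi)=0$.
Then $\cD={\cal O}(s^4)$, so $\xi^\dagger\cN\xi\geq0$ for all $\xi$,
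that is, $N\geq0$. Take instead $\Psi^-=s\xi$. Since
$d_1+id_2=2\Psi^{0\dagger}\eta\Psi^-$, the term of order $s^2$ is
$s^2\xi^\dagger K\xi$, where
\begin{equation}
K=\cN+\gamma\eta+\frac{g^2}{2}\,\eta{\bf v}{\bf v}^\dagger\eta .
\end{equation}
Thus $K\geq0$. Because $K{\bf v}=0$ and $v_u\neq0$, this is equivalent
to $C\geq0$ for its $4\times4$ block
\begin{equation}
C_{\alpha\beta}=N_{\alpha\beta}
+\frac{g^2}{2}\left(\Delta\,\delta_{\alpha\beta}
+v_\alpha v_\beta^*\right).
\end{equation}

Conversely, let $N\geq0$ and $C\geq0$. Given any configuration, rotate
it with $SU(2)$ until the single doublet ${\bf v}^\dagger\eta\Psi$ has
no lower component. The second term of Eq.~(\ref{VH}) then equals
$\Psi^{-\dagger}K\Psi^-$, and all three terms are non--negative.

For $\Delta>0$ and $N>0$ we can also list all stationary points. Choose
the gauge $d_1=d_2=0$, $d_3\geq0$, and write $\psi_1=\Psi^0$,
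$\psi_2=\Psi^-$, $x_j=\psi_j^\dagger\eta\psi_j$. Then
$\psi_1^\dagger\eta\psi_2=0$, $x_1\geq x_2$, and the stationarity
equations read
\begin{equation}\label{stat}
\cN\psi_j=-\left(\lambda_j+\frac{G\Delta}{4}\right)\eta\psi_j,\qquad
4\lambda_{1,2}=g'^2(x_1+x_2)\pm g^2(x_1-x_2).
\end{equation}
If $x_1>0$, then $\lambda_1\geq g'^2x_1/2>0$ and
$\psi_1^\dagger\cN\psi_1<0$, which is impossible. Hence
$x_1,x_2\leq0$.

Now $\eta$ has only one negative direction and
${\bf v}^\dagger\eta{\bf v}<0$, so a nonzero $\psi_j$ has
${\bf v}^\dagger\eta\psi_j\neq0$. Multiplying Eq.~(\ref{stat}) by
${\bf v}^\dagger$ gives $\lambda_j=-G\Delta/4$. Thus $\psi_j$ lies in
the kernel of $\cN$, which is spanned by ${\bf v}$. By orthogonality the
other $\psi$ vanishes, and then $x_j=-\Delta$. We have shown:

\medskip\noindent{\bf Result 1.} {\it For a neutral stationary point of
$V_H$ with $v_u\neq0$, the following are equivalent: it is a local
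minimum; $N\geq0$ and $C\geq0$; it is a global minimum. If $\Delta>0$
and $N>0$, the only stationary points of $V_H$ are the origin and the
gauge orbit of this minimum.}
\medskip

If $N\geq0$, Eq.~(\ref{VH}) shows that no neutral configuration lies
below $V_0$. The separate numerical tests for neutral UFB directions in
Refs.~\cite{HHRV,Dedes} are then unnecessary. Deeper charge breaking
configurations exist exactly when $C$ has a negative eigenvalue, which
requires $\Delta<0$, whatever the size of $\epsilon$. In that case the
neutral point is a saddle.

The omitted term $|F_E|^2$ is non--negative and vanishes at ${\bf v}$,
so restoring it cannot destabilize a stable vacuum. Protection against
charge breaking is known for general two--doublet models, but it fails
for general models with more doublets~\cite{Barroso}.

\subsection{UFB directions}

We return to the complete potential. From here on we assume $\Delta>0$,
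the analogue of $\tan\beta>1$. We also use the gauge $\Phi=(u,0)$ with
$u\geq0$, in which $\chi^-=\cL^-$ and
$\Psi^{-\dagger}\eta\Psi^-=|\cL^-|^2$. Define
\begin{equation}\label{Gamma}
\Gamma=m_{H_u}^2+\min_{|\ell|=1}
\left[\ell^\dagger m_L^2\ell-2\Re(b_i\ell_i)\right],\qquad
\ell\in\mathbb C^3,
\end{equation}
and let $\ell_*$ be a minimizer. With $b_L^2=\sum_i|b_i|^2$, one has
$\Gamma\geq m_{H_u}^2+\min_im_{L_i}^2-2b_L$. Equality holds for
$\epsilon=0$ and for universal slepton masses.

We follow Komatsu's direction. Give $Q^d$ and $D$ equal moduli $q$ in
one colour, along the leading singular vectors of $h_D$. Choose $q$ and
the phases so that $F_{H_d^0}=\mu u$, which means $q^2=|\mu|u/y_D$. Take
$L^0=\ell_*\sqrt{u^2+q^2}$ and set the remaining fields to zero. All
D--terms vanish, as do all derivatives of $W$ except those with respect
to $L_i$ and $H_u$. Hence
\begin{equation}\label{ufb}
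V=\left(\Gamma+|\epsilon|^2+|\epsilon_i\ell_{*i}|^2\right)u^2
+{\cal O}(u),
\end{equation}
and $V$ is unbounded from below if $\Gamma<-2|\epsilon|^2$.

\subsection{Absence of deeper CCB minima}

We now prove a converse. Write the trilinear couplings as
\begin{equation}\label{dec}
t_U=a_Q^Th_U+h_Ua_U,\qquad t_D=a_Q^Th_D+h_Da_D,\qquad t_E=h_Ea_E ,
\end{equation}
so that $V_T=2\Re\sum_f(a_ff)F_f$. For invertible Yukawa matrices this
is always possible, and $a_Q$ can be chosen freely.

Let $\mn^2$ be the smallest eigenvalue of $\mh_L^2$. For $\epsilon=0$ it
is the squared mass of the lightest sneutrino. Suppose that
$\Gamma\geq0$ and define
\begin{equation}
\mu_c=\sqrt{|\mu|^2+\Gamma},\qquad
B_c=\frac{|B\mu|}{\mu_c}\leq|B|,\qquad
\rho=\sqrt{1+|\epsilon|^2/|\mu|^2}.
\end{equation}
We impose the following conditions, read as matrix inequalities:
\begin{equation}\label{hyp}
\begin{aligned}
\mn^2&>b_L,\\
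\mh_{H_d}^2&\geq\mn^2+2B_c^2,\\
\mh_Q^2&\geq\mn^2+\|a_Q\|^2,\\
\mh_U^2&\geq\left(\|a_U\|+|\mu_\alpha v_\alpha|/v_u\right)^2,\\
\mh_f^2&\geq\left(\|a_f\|+B_c\right)^2+4\rho^2y_f^2\mn^2/g^2
\qquad(f=D,E).
\end{aligned}
\end{equation}

The proof uses the fact that cancelling the F--term of $H_d$ costs
energy in sfermion mass terms. Put $\me^2=\mn^2+\gamma$,
$p=2\mn\me/g$, and
\begin{align}
J&=\me^2\left(|\cL^-|^2+|Q^d|^2\right)
+\frac{4\rho^2\mn^2}{g^2}\left(y_D^2|D|^2+y_E^2|E|^2\right),\\
\Sigma&=y_D|Q^d||D|+y_E|\cL^-||E| .
\end{align}
The relevant F--terms are
\begin{equation}
w\equiv F_{H_d^0}=h_D^{ij}Q_i^dD_j+h_E^{ij}L_i^-E_j,\qquad
F_{L_i^0}=-h_E^{ij}H_d^-E_j .
\end{equation}
The arithmetic--geometric mean and Cauchy--Schwarz inequalities give
\begin{equation}\label{Jb}
J\geq2\rho p\,\Sigma,\qquad|w|\leq\Sigma,\qquad
|\mu_\alpha^*F_{\cL_\alpha^0}|\leq\rho|\mu|\Sigma .
\end{equation}
We divide field space in two according to the value of $u$. All other
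fields are unrestricted.

\subsubsection*{Region I: $|\mu|u\leq p$}

By Eq.~(\ref{Jb}), the term $-2u\Re(\mu_\alpha^*F_{\cL_\alpha^0})$ of
$V_3$ is at least $-J$. For the last term of $V_3$ write
$\mu_\alpha\cL_\alpha=\mu_\alpha\chi_\alpha+\kappa\Phi$, with
$\kappa=\mu_\alpha v_\alpha/v_u$, and note that
$\Phi^\dagger F_\Phi=W_U=UF_U$. Using Eq.~(\ref{chi}),
\begin{multline}
\chi^\dagger N\chi+|F_\Phi|^2
-2\Re\left[(\mu_\alpha\cL_\alpha)^\dagger F_\Phi\right]\\
\geq\mn^2|\chi|^2+|F_\Phi-\mu_\alpha\chi_\alpha|^2
-2\Re(\kappa^*UF_U).
\end{multline}
The last term replaces $a_U$ by $a_U-\kappa^*$. We apply
Eq.~(\ref{square}) to the four fields $f$, use Eq.~(\ref{hyp}), and drop
non--negative terms. What remains of Eq.~(\ref{master}) is
\begin{equation}
V-V_0\geq\mn^2\left(|\chi|^2+|Q|^2\right)
+\gamma\left(|\cL^-|^2+|Q^d|^2\right)
+\frac{4\rho^2\mn^2}{g^2}\left(y_D^2|D|^2+y_E^2|E|^2\right)-J .
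\end{equation}
This is non--negative because $|\chi|\geq|\cL^-|$.

\subsubsection*{Region II: $|\mu|u\geq p$}

Here we reassemble the full F--terms,
\begin{multline}\label{full}
\Psi^\dagger\cN\Psi+|F|^2+V_3=
\sum_\phi\left|\frac{\partial W}{\partial\phi}\right|^2+V_T\\
+\mh_{H_u}^2u^2+\mh_{H_d}^2|H_d|^2+L^\dagger\mh_L^2L
-2u\Re(b_\alpha\cL_\alpha^0),
\end{multline}
and discard those of $H_u$ and $L_i$.

We treat the sneutrinos first. By the standard characterization of the
minimum of a quadratic function on a sphere~\cite{More}, there is a real
$\lambda$ with
\begin{equation}
(\mh_L^2-\lambda)_{ij}\ell_{*j}=b_i^*,\qquad\mh_L^2-\lambda\geq0 .
\end{equation}
The first relation is the Lagrange condition. The second holds because,
for any unit $\ell$, the bracket in Eq.~(\ref{Gamma}) exceeds its
minimum by $(\ell-\ell_*)^\dagger(\mh_L^2-\lambda)(\ell-\ell_*)$. It
follows that $0\leq\mn^2-\lambda\leq b_i\ell_{*i}\leq b_L$, so
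$0<\lambda\leq\mn^2$. Also $\Gamma=\mh_{H_u}^2+\lambda-b_i\ell_{*i}$,
and therefore
\begin{multline}\label{snu}
\mh_{H_u}^2u^2+L^{0\dagger}\mh_L^2L^0-2u\Re(b_iL_i^0)
+\lambda\left(u^2-|L^0|^2\right)\\
=\Gamma u^2+(L^0-u\ell_*)^\dagger(\mh_L^2-\lambda)(L^0-u\ell_*)
\geq\Gamma u^2 .
\end{multline}

The term $\lambda(u^2-|L^0|^2)$ is supplied by the $SU(2)$ D--term.
Indeed,
\begin{align}
\cD&\geq\frac{g^2}{8}(d_3+\Delta)^2
\geq-\lambda(d_3+\Delta)-\frac{2\lambda^2}{g^2}\nn\\
&\geq\lambda\left(u^2-|L^0|^2\right)
-\mn^2\left(|H_d^0|^2+|Q^u|^2\right)-\frac{p^2}{2},\label{Dlin}
\end{align}
where we used
$\lambda\Delta+2\lambda^2/g^2=2\lambda(\lambda+\gamma)/g^2\leq p^2/2$.
Inserting Eqs.~(\ref{full}), (\ref{snu}) and (\ref{Dlin}) in
Eq.~(\ref{master}) we obtain
\begin{multline}\label{mid}
V-V_0\geq Z+(\mh_{H_d}^2-\mn^2)|H_d|^2+\me^2|\cL^-|^2
+\gamma|Q^d|^2-\mn^2|Q^u|^2\\
+\sum_f\left(f^\dagger\mh_f^2f+|F_f|^2\right)+V_T-\frac{p^2}{2},
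\end{multline}
with
\begin{equation}
Z=|w-\mu u|^2+\Gamma u^2-2u\Re(b_0H_d^0)+|F_{H_d^-}|^2 .
\end{equation}

Next we trade the $B\mu$ term for a trilinear one. Write
$w=e^{i\theta}|w|$, $r=|w|-\mu_cu$ and $c=b_0e^{-i\theta}/\mu_c$, so
that $|c|=B_c$. Then
\begin{align}
|w-\mu u|^2+\Gamma u^2&\geq r^2,\nn\\
-2u\Re(b_0H_d^0)&=\frac{2r}{\mu_c}\Re(b_0H_d^0)-2\Re(cH_d^0w)\nn\\
&\geq-\frac{r^2}{2}-2B_c^2|H_d^0|^2-2\Re(cH_d^0w),\nn\\
|F_{H_d^-}|^2&\geq-B_c^2|H_d^-|^2-2\Re(cH_d^-F_{H_d^-}).
\end{align}
The first line uses $\mu_c\geq|\mu|$. Since
$H_d^0w+H_d^-F_{H_d^-}=W_D+W_E=DF_D+EF_E$, adding these bounds gives
\begin{equation}
Z\geq\frac{r^2}{2}-2B_c^2|H_d|^2-2\Re\left[c\,(DF_D+EF_E)\right].
\end{equation}

The last term replaces $a_{D,E}$ by $a_{D,E}-c$. The dependence of $c$
on the fields is harmless, because Eq.~(\ref{square}) holds point by
point. Using Eqs.~(\ref{square}), (\ref{hyp}) and (\ref{Jb}) in
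Eq.~(\ref{mid}), we find
\begin{equation}
V-V_0\geq\frac{r^2}{2}+J-\frac{p^2}{2}
\geq\frac12\left(\mu_cu-|w|\right)^2+2p|w|-\frac{p^2}{2}.
\end{equation}
For $|w|\geq p$ this is positive. For $|w|<p$ we use $\mu_cu\geq p$, and
the right hand side is at least $p|w|+|w|^2/2\geq0$. The two regions
cover field space, and together with Eq.~(\ref{ufb}) they give our main
result:

\medskip\noindent{\bf Result 2.} {\it Consider a neutral stationary
point of the RMSSM with $\Delta>0$. If $\Gamma\geq0$ and Eq.~(\ref{hyp})
holds for some decomposition (\ref{dec}), this point is a global minimum
of the complete potential. If $\Gamma<-2|\epsilon|^2$, the potential is
unbounded from below.}
\medskip

For $\epsilon=0$ the minimization equations give
$\mu_c^2=\mn^2+m_A^2\cos^2\beta$, whatever the sign of $\Gamma$. Here
$\tan\beta=v_u/v_0$ and $m_A$ is the pseudoscalar mass. Within the
region (\ref{hyp}), the MSSM vacuum is therefore stable if and only if
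Eq.~(\ref{komatsu}) holds, or equivalently
\begin{equation}
|\mu|^2\leq\mn^2+m_A^2\cos^2\beta .
\end{equation}
For $|\epsilon/\mu|\sim10^{-3}$--$10^{-4}$, the range associated with
neutrino data in Ref.~\cite{HHRV}, the undecided interval of $\Gamma$
has a width of order $10^{-6}$--$10^{-8}$ in units of $|\mu|^2$.

The region (\ref{hyp}) allows large stop mixing. As an MSSM example take
$\tan\beta=10$, $m_A=2$~TeV, $\mh_L=\mh_E=1$~TeV and
$\mh_{Q,U,D}=3$~TeV. Let $g=0.65$, $y_D\leq0.15$, $y_E\leq0.1$,
$t_U=(5\ {\rm TeV})\,h_U$ and $t_D=t_E=0$. Then $\mu_c\simeq1.02$~TeV,
$B_c\simeq0.39$~TeV and $\mh_{H_d}^2=m_A^2\sin^2\beta-|\mu|^2$. With
$a_Q=a_U=-a_D=2.5$~TeV and $a_E=0$, all of Eq.~(\ref{hyp}) holds
strictly for $|\mu|\leq\mu_c$. The vacuum is stable precisely for these
values of $\mu$.

\subsection{Comparison with the MSSM for arbitrary trilinear terms}

Outside the region (\ref{hyp}) we do not determine the stability
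boundary, but we can bound how far R--parity breaking moves it. Choose
phases so that $v_d\equiv v_0>0$, and put $k=v_d/v_u=\cot\beta<1$ and
$v_L^2=\sum_i|v_i|^2$.

We compare with the MSSM that has the same gauge, Yukawa and trilinear
couplings, the same $\mu$, $v_u$, $v_d$ and $\mh_f^2$, and the matrix
$\bar N={\rm diag}(N_{00},N_{ij})$ in place of $N$. These data fix its
soft terms. When $v_i={\cal O}(\epsilon)$ they differ from the
R--parity conserving soft terms of the RMSSM by ${\cal O}(\epsilon^2)$.
Let $m^2$ be the smallest eigenvalue of $\bar N$ and of the $\mh_f^2$,
and assume $m^2>0$.

A bar will denote a quantity of this MSSM, evaluated at
$\bar L_i=L_i-(v_i,0)$ with all other fields unchanged. In particular
$\bar\Delta=\Delta+v_L^2$ and $\bar\chi=(\chi_0,\bar L_i)$. We write its
Eq.~(\ref{master}) as $\bar V-\bar V_0=R+\bar V_3$. Every term of $R$ is
non--negative, and
\begin{equation}
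R\geq|\bar F|^2+\bar\cD+m^2S,\qquad S=|\bar\chi|^2+\sum_f|f|^2 .
\end{equation}
For real $s$, the function
\begin{equation}
{\cal V}_s=R+s\bar V_3
\end{equation}
is again an MSSM potential, measured from its electroweak vacuum. It has
$\mu$ and $t_{U,D,E}$ multiplied by $s$, at fixed vev's, $m_A$ and
sfermion soft masses. We now bound the difference between $V-V_0$ and
${\cal V}_1$ by a multiple of $R$, in three steps.

\subsubsection*{F-- and D--terms}

The shift changes $F_{E_j}$ by $-h_E^{ij}v_iH_d^-$ and $F_{H_d^-}$ by
$-h_E^{ij}v_iE_j$, and leaves the other components of $F$ unchanged. It
changes $d_Y+\Delta$ and $d_3+\Delta$ by $2\Re(v_i^*\bar L_i^0)$, and
$d_1+id_2$ by $2v_i^*\bar L_i^-$.

Regard $|F|^2+\cD$ as the squared length of a vector. This vector
changes by at most $e_1m\sqrt S$, where
\begin{equation}
e_1=\frac{v_L}{m}\sqrt{y_E^2+G/2}.
\end{equation}
Its squared length therefore changes by at most $(e_1+e_1^2)R$. Since
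$\bar\gamma-\gamma=g^2v_L^2/2$, the term proportional to $\gamma$
changes by at most $e_1^2R$.

\subsubsection*{Mass terms}

We first need to control $u-v_u$. Write $\bar d_3+\bar\Delta=X^2-Y^2$,
where $X,Y>0$ and
\begin{equation}
X^2=|ku+\chi_0^0|^2+v_u^2+|\bar L^0|^2+|Q^u|^2,\qquad
Y^2=u^2+v_d^2+|\cL^-|^2+|Q^d|^2 .
\end{equation}
Let $X_0=(k^2u^2+v_u^2)^{1/2}$ and $Y_0=(u^2+k^2v_u^2)^{1/2}$. The
triangle inequality gives $|X-X_0|+|Y-Y_0|\leq\sqrt{2S}$. Moreover
$Y_0^2-X_0^2=(1-k^2)(u^2-v_u^2)$, $X_0+Y_0\leq(1+k)(u+v_u)$ and
$X+Y\geq v_u+v_d$. Hence
\begin{equation}
(1-k)|u-v_u|\leq|X_0-Y_0|\leq
\frac{\sqrt{8\bar\cD}}{g(v_u+v_d)}+\sqrt{2S}.
\end{equation}

The only nonzero components of $\chi-\bar\chi$ are
$\chi_i^0-\bar\chi_i^0=-v_i(u-v_u)/v_u$. By Cauchy--Schwarz, its length
in the norm defined by $\bar N$ is at most $e_2\sqrt R$, with
\begin{equation}
e_2=\frac{(v_i^*N_{ij}v_j)^{1/2}}{v_u-v_d}
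\left[\frac{8}{g^2(v_u+v_d)^2}+\frac{2}{m^2}\right]^{1/2}.
\end{equation}
The entries $N_{0i}=-\mu^*\epsilon_i$ give
$|\chi^\dagger(N-\bar N)\chi|\leq e_3\,\chi^\dagger\bar N\chi$, with
$e_3=|\mu||\epsilon|/m^2$. As $\bar\chi^\dagger\bar N\bar\chi\leq R$, we
conclude that
\begin{equation}
|\chi^\dagger N\chi-\bar\chi^\dagger\bar N\bar\chi|
\leq\left[(1+e_2)^2(1+e_3)-1\right]R .
\end{equation}

\subsubsection*{Cubic terms}

From Eq.~(\ref{V3}),
\begin{equation}
V_3-\bar V_3=2\Re\left[\epsilon_i^*\left(uF_{L_i^0}
+\bar L_i^\dagger F_\Phi\right)\right]
+2\Re\left[\epsilon_i^*v_i^*F_\Phi^0-t_E^{ij}v_iH_d^-E_j\right].
\end{equation}
The antisymmetry of $W_E$ gives $H_d^aF_{L_i^a}=0$, so that
$kuF_{L_i^0}=-\chi_0^aF_{L_i^a}$. The first term is then at most
$2|\epsilon||\bar F|\sqrt S/k\leq|\epsilon|R/(km)$ in modulus. The
second is at most $v_L(y_U|\epsilon|+\|t_E\|)S$.

Adding the three steps, $|V-V_0-{\cal V}_1|\leq\delta R$, where
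\begin{equation}\label{delta}
\delta=e_1+2e_1^2+(1+e_2)^2(1+e_3)-1+\frac{|\epsilon|\tan\beta}{m}
+\frac{v_L\left(y_U|\epsilon|+\|t_E\|\right)}{m^2}.
\end{equation}
Since ${\cal V}_1\pm\delta R=(1\pm\delta){\cal V}_{1/(1\pm\delta)}$, we
arrive at:

\medskip\noindent{\bf Result 3.} {\it If $\Delta>0$, $v_d>0$, $m^2>0$
and $\delta<1$, then at every point of field space
\begin{equation}
(1-\delta)\,{\cal V}_{1/(1-\delta)}\ \leq\ V-V_0\ \leq\
(1+\delta)\,{\cal V}_{1/(1+\delta)} .
\end{equation}
The RMSSM vacuum is stable if the comparison MSSM is stable after $\mu$
and the trilinear terms are divided by $1-\delta$. It is unstable if
that MSSM is unstable after they are divided by $1+\delta$.}
\medskip

No inverse Yukawa coupling appears in $\delta$, so the bound also covers
the very distant minima associated with the first generation. For the
example above, with $|\mu|=1$~TeV and $|\epsilon/\mu|=v_L/v_d=10^{-4}$,
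Eq.~(\ref{delta}) gives $\delta\simeq1.6\times10^{-3}$.

A margin of first order in $\epsilon$ cannot be avoided. A linear
correction to UFB--3 was already noted in Ref.~\cite{HHRV}, and Result 2
shows that it moves the true stability boundary. Take universal slepton
masses and an MSSM point in the region (\ref{hyp}) with
\begin{equation}
0\leq m_{H_u}^2+m_L^2<2b_L-2|\epsilon|^2 .
\end{equation}
Its vacuum is stable, and switching on the bilinear terms makes the
potential unbounded from below.

\section{Conclusions}

We have obtained bounds on the complete tree--level potential of the
MSSM and the RMSSM, without selecting directions in field space. In the
region (\ref{hyp}), UFB--3 alone decides stability: exactly in the MSSM,
and up to an interval of width $2|\epsilon|^2$ in the RMSSM. For
arbitrary trilinear terms, the stability boundaries of the two models
agree to within a rescaling of $\mu$ and these terms by
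$1/(1\pm\delta)$. In the doublet sector a neutral local minimum is
always global.

The conditions (\ref{hyp}) are sufficient, and we do not claim that they
are optimal. We have not addressed higher local minima of the complete
potential, or the lifetime of a false vacuum. Radiative corrections are
also left out. They are needed for the observed Higgs mass, and they
modify the potential at large fields~\cite{Casas,Abel}. Extending the
bounds to the effective potential remains open.

\end{document}
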